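# Condensation in Anisotropic Lattice Models of Electrolytes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The restricted primitive model on simple tetragonal lattices is analyzed without mean-field approximations. For every temperature and every degree of anisotropy, the density is proved to be continuous up to an explicit fugacity. The low-density gas-liquid critical points given by Debye-Hückel theory for strongly anisotropic lattices fall inside this range, and are therefore artifacts. However, lattices of weakly coupled chains are proved to condense by another mechanism at much lower temperatures. The density jumps from nearly zero to nearly full occupancy, while the sublattice order of both phases tends to zero as the anisotropy grows. This transition is stabilized by a fluctuation-induced attraction between chains of equal polarizability.

## I. Introduction

The separation of an electrolyte into a dilute and a dense phase is one of the basic problems in the theory of Coulomb systems. Most work concerns the restricted primitive model, in which the ions have equal sizes and opposite charges. In the continuum, Debye-Hückel (DH) theory and its extensions give a reasonable account of gas-liquid coexistence [1].

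Lattice models behave differently. Simulations [2] and DH calculations [3] for the simple cubic lattice show a dilute phase coexisting with a charge-ordered phase similar to an ionic crystal. Gas-liquid coexistence can be recovered by adding short-range forces [4]. Rigorous results include crystalline order at low temperatures [5], Debye screening at weak coupling [6], and analyticity of the free energy of a two-dimensional lattice Coulomb gas without hard cores in its high-temperature phase [7].

Kobelev and Kolomeisky [8] applied DH theory to lattices with unit cell $a\times a\times b$. They predicted that anisotropy alone restores a low-density gas-liquid transition when $\alpha=a/b$ is below 0.385 or above 2.113. Later simulations with Panagiotopoulos [9], which covered $0.1\le\alpha\le1$, found only coexistence with the ordered phase. In strictly one dimension, Démery, Monsarrat, Dean and Podgornik [10] found a density jump between states with integer and half-integer electric flux. That jump relies on exact conservation of the fractional part of the flux [11], which any coupling between chains destroys. To our knowledge, neither the DH prediction nor the fate of the one-dimensional transition has been settled by a controlled calculation.

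Here we treat both questions exactly. In Sec. II we exclude a density jump in an explicit region, which contains the DH critical points for both small and large $\alpha$. In Sec. III we prove that for large $\alpha$ the gas condenses into a dense phase whose sublattice order is at most of order $\alpha^{-1/2}$. Sections IV and V contain a discussion and our conclusions.

## II. Dilute Electrolytes on Simple Tetragonal Lattices

### A. The model

Consider a periodic box of $V=N^3$ sites, with $N$ even and valences $\sigma_x=0,\pm1$. As in Ref. [8], the reduced temperature is $T^*=Dbk_BT/q^2$, where $D$ is the dielectric constant and $q$ the ionic charge. Give the bonds along the third axis the weight $K_e=\alpha^2T^*/4\pi$, and the other bonds the weight $K_e=T^*/4\pi$. Put
$$(L\phi)_x=\sum_{e=xy}K_e(\phi_x-\phi_y).$$
Then $L^{-1}$ is the lattice Coulomb potential in units of $k_BT$, and the grand partition function is
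$$Z=\sum_\sigma z^{\sum_x\sigma_x^2}\exp\Big[-\tfrac12\big(\sigma,(L+m^2)^{-1}\sigma\big)+\sum_xh_x\sigma_x\Big].\tag{1}$$
The self-energy of the ions is included, which only fixes the zero of the chemical potential. The fields $h_x$ vanish unless stated otherwise.

The reduced pressure is
$$p=\lim_{m\to0}p_m,\qquad p_m=\lim_{N\to\infty}V^{-1}\ln Z.$$
The limits exist because the interaction is summable for $m>0$, and $Z\ge1$ is monotonic in $m$. The Appendix shows that $p$ is also the pressure of the neutral periodic system with $m=0$.

The density is $\rho=\partial p/\partial\ln z$. The sublattice order parameter is $M=\partial p/\partial h|_{h=0+}$ for the staggered field $h_x=h(-1)^{x_1+x_2+x_3}$. A perfect ionic crystal has $M=1$.

All these pressures are convex in $\ln z$ and $h$. Hence their derivatives converge wherever the limit is differentiable. At such points the number of ions per site also converges in probability as $N\to\infty$.

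Below, $c$ and $C$ are positive constants that may change from line to line. They never depend on $m$ or $N$. Estimates are meant for small $m$, and for $N$ large depending on all other parameters.

### B. Potential at the bond midpoints

It is convenient to use the variables
$$\Gamma=\frac{\pi}{(2+\alpha^2)T^*},\qquad t=2ze^{-\Gamma/2}.\tag{2}$$
Here $1/\Gamma=\sum_{e\ni x}2K_e$, and $\Gamma/2$ is the energy per site of the perfect crystal.

Introduce Gaussian variables $\phi_x$ on the sites and $\psi_e$ on the bond midpoints, with weight
$$\exp\Big[-\sum_x\Big(\tfrac12m^2\phi_x^2+\sum_{e\ni x}K_e(\phi_x-\psi_e)^2\Big)\Big].$$
The covariance of $\phi$ is $(L+m^2)^{-1}$. Thus $Z$ is the Gaussian average of $\prod_x(1+2z\cos\phi_x)$, which is the usual sine-Gordon representation.

These factors change sign for $z>1/2$, so we first integrate over $\phi$. The reduction of activities by a partial Gaussian integration is a device of Fröhlich and Spencer [12]. At fixed $\psi$ the $\phi_x$ are independent, with variance $g=\Gamma/(1+m^2\Gamma)$ and mean $\bar\psi_x=g\sum_{e\ni x}2K_e\psi_e$. Therefore
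$$Z=\Big\langle\prod_x(1+t_m\cos\bar\psi_x)\Big\rangle_0,\qquad t_m=2ze^{-g/2},\tag{3}$$
where $\langle\cdot\rangle_0$ is the Gaussian average. For $t_m<1$ this defines a probability density proportional to $e^{-A(\psi)}$, with
$$A=\sum_e2K_e\psi_e^2-\sum_xU(\bar\psi_x),\qquad U(s)=\frac{s^2}{2g}+\ln(1+t_m\cos s).\tag{4}$$
The ion density is the average of $r(\bar\psi_x)$, where $r(s)=t_m\cos s/(1+t_m\cos s)$.

With $W=1+t_m\cos s$ we have
$$U''=\frac1g-\Big[\frac1W-\frac{1-t_m^2}{W^2}\Big].$$
The maximum of the bracket is $t_m/(1+t_m)$ for $t_m\le1/2$, and $1/[4(1-t_m^2)]$ for $t_m\ge1/2$. Hence $U''\ge c>0$ for small $m$, provided that
$$t<t_*(\Gamma)=\begin{cases}\sqrt{1-\Gamma/4},&\Gamma\le3,\\[2pt] 1/(\Gamma-1),&\Gamma\ge3.\end{cases}\tag{5}$$
In this region the midpoint field is ferromagnetic. For $e\ne e'$, the derivative $\partial_e\partial_{e'}A$ is at most $-c$ if the bonds share a site, and zero otherwise. Also $\partial_e^2A\le C$.

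Sublattice order is easily excluded. A field replaces $\bar\psi_x$ by $\bar\psi_x-ih_x$ in Eq. (3). For $t<1$ and $|h|\le1$,
$$|1+t_m\cos(s-ih)|\le(1+t_m\cos s)\,e^{Ch^2}.$$
Thus $p(h)\le p(0)+Ch^2$, and $M=0$.

We also need a Gaussian bound of the Fröhlich-Park type [13]. Expanding in the charges gives, for any real linear function $X$ of $\psi$,
$$\langle X^2\rangle=\langle X^2\rangle_0-\Big\langle\big[\langle X\,(\sigma,\phi)\rangle_0\big]^2\Big\rangle_{\rm ions}\le\langle X^2\rangle_0 .$$
Divide the box into cubes $B$ of side $\ell\ge2$, and assign each bond to the cube containing its lower end. In the Gaussian measure, $\psi_{xy}$ equals $(\phi_x+\phi_y)/2$ plus independent noise of variance $1/4K_e$. The infinite-volume covariance of $\phi$ is at most $C/(1+|x-y|)$. Consequently
$$\Big\langle\Big(\sum_{e\in B}\psi_e\Big)^2\Big\rangle\le C\ell^5 .\tag{6}$$

### C. Continuity of the density

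By Eq. (6), the potential averaged over a large cube is close to zero at every fugacity in the region (5). We now show that states with the same mean potential cannot have different densities. The idea is related to Sheffield's comparison of random surfaces by cluster swapping [14], but the argument below works in finite volume.

We use the four functions theorem [15]. Let $\vee$ and $\wedge$ denote the componentwise maximum and minimum. If nonnegative integrable functions on $\mathbb R^n$ satisfy
$$F_1(\chi)F_2(\chi')\le F_3(\chi\vee\chi')F_4(\chi\wedge\chi')$$
for all $\chi,\chi'$, then $\int F_1\int F_2\le\int F_3\int F_4$. We also use the FKG inequality [15,16]: if all mixed second derivatives of an action are nonpositive, increasing functions have nonnegative covariance.

Fix $\alpha$, $T^*$ and a compact interval of fugacities within (5). Let $\chi_e$ be $\psi_e$ plus independent Gaussian noise of variance $1/\ell$, and let $\Pi(\chi)$ be its probability density. For $e\ne e'$,
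$$\partial_e\partial_{e'}\ln\Pi=\ell^2\,\mathcal C_{ee'},$$
where $\mathcal C$ is the covariance of $\psi$ for the action $A_\chi=A+\ell|\psi-\chi|^2/2$.

If $e''$ is adjacent to $e$, the function $C\ell\psi_e-c\psi_{e''}-\partial_eA_\chi$ is increasing. Its covariance with $\psi_{e'}$ is therefore nonnegative, and integration by parts gives
$$C\ell\,\mathcal C_{ee'}\ge c\,\mathcal C_{e''e'}+\delta_{ee'} .$$
All entries of $\mathcal C$ are nonnegative. Iterating along a path from $e$ to $e'$, we find for distinct bonds in the same cube
$$\partial_e\partial_{e'}\ln\Pi\ge J\equiv e^{-C\ell\ln\ell}.\tag{7}$$

For two configurations, let $u^\pm$ be the positive and negative parts of $u=\chi-\chi'$. A subscript $B$ will denote a sum over the bonds of $B$. Integrate the mixed derivatives of $\ln\Pi$ over the square $\chi\wedge\chi'+su^++s'u^-$, with $0\le s,s'\le1$. Since $u_e^+u_e^-=0$, no diagonal terms occur, and
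$$\Pi(\chi\vee\chi')\,\Pi(\chi\wedge\chi')\ge\Pi(\chi)\Pi(\chi')\exp\Big(J\sum_Bu_B^+u_B^-\Big).\tag{8}$$
On the other hand,
$$\sum_{e\in B}|u_e|=|u_B|+2\min(u_B^+,u_B^-)\le|\chi_B|+|\chi'_B|+1+u_B^+u_B^- .\tag{9}$$

Take fugacities $z_1$ and $z_2=z_1+\epsilon$ in the interval, and define
$$F=c\sum_xr(\bar\chi_x),\qquad Y=\sum_B\big(|\chi_B|+\tfrac12\big).$$
Here $r$ is evaluated at $z_1$, and $c$ is so small that $|F(\chi)-F(\chi')|\le\sum_e|u_e|$. By Eqs. (8) and (9), the four functions theorem applies to $F_{1,2}=\Pi e^{J(\pm F-Y)}$ and $F_3=F_4=\Pi$. It yields
$$\langle e^{J(F-Y)}\rangle_{z_1}\,\langle e^{J(-F-Y)}\rangle_{z_1}\le1 .$$

By Eq. (3), the probability densities at $z_1$ and $z_2$ differ by a factor of at most $e^{C\epsilon V}$. We change the fugacity in the first average and apply Jensen's inequality to both, obtaining
$$\langle F\rangle_{z_2}-\langle F\rangle_{z_1}\le\langle Y\rangle_{z_1}+\langle Y\rangle_{z_2}+C\epsilon V/J .$$
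Equation (6) gives $\langle Y\rangle\le CV\ell^{-1/2}$. At either fugacity, $\langle F\rangle/cV$ differs from the ion density by at most $C(\ell^{-1/2}+\epsilon)$. Therefore
$$0\le\rho(z_2)-\rho(z_1)\le C\big(\ell^{-1/2}+\epsilon\,e^{C\ell\ln\ell}\big).\tag{10}$$
For small $\epsilon$, the choice $\ell=\lceil|\ln\epsilon|^{2/3}\rceil$ bounds the right side by $C|\ln\epsilon|^{-1/3}$. The bound survives the limits $N\to\infty$ and $m\to0$ at all points of differentiability. By convexity, $p$ has no kink. We have proved the following.

**Result 1.** *For every $\alpha>0$ and $T^*>0$, the density is a continuous function of $z$ throughout $0<t<t_*(\Gamma)$, and $M=0$ there.*

### D. Comparison with pure DH theory

In the present notation, the DH isotherms of Ref. [8] are
$$t=\frac{\rho}{1-\rho}\,e^{\Gamma[P(s)-1/2]},\qquad s=2\Gamma\rho,\qquad P(s)=\int_k\frac{1+s}{s+\omega(k)} .\tag{11}$$
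Here $\int_k$ is the average over the Brillouin zone, $\omega_j=2-2\cos k_j$, and $\omega=(\omega_1+\omega_2+\alpha^2\omega_3)/(4+2\alpha^2)$. The function $P$ decreases, while $sP$ increases.

For $\alpha\to0$, Ref. [8] gives $T_c^*\to1/2$ and $\rho_c\to0$, so that $\Gamma_c\to\pi$. The critical isotherm is monotonic, so $t_c$ is eventually at most its value at any fixed positive density. Let $\alpha$ tend to zero, and then that density. The square-lattice expansion $P=\pi^{-1}\ln(8/s)+o(1)$ gives
$$\limsup_{\alpha\to0}t_c\le\frac4\pi e^{-\pi/2}<0.27,\qquad\text{whereas}\quad t_*(\pi)>0.46 .\tag{12}$$

For large $\alpha$, note that an isotherm has nonpositive slope where $(1-\rho)^{-1}\le-\Gamma sP'(s)$. At $s=\alpha^{-2}$, the region $|k_3|\le1/\alpha$ gives $-sP'\ge c\alpha$. Hence $\Gamma_c\le C/\alpha$.

Integration over $k_3$ shows that $P\le C\min(\alpha,s^{-1/2})$ when $\Gamma\le1$. At a point of nonpositive slope we have $(1-\rho)^{-1}\le\Gamma P$, and so
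$$\frac{\rho}{1-\rho}\le\frac{sP}{2}\le\frac CP\le C\Gamma,\qquad t\le C\Gamma e^{C\alpha\Gamma}.\tag{13}$$
The coexistence fugacity is always attained at such a point. Thus $t\to0$ and $t_*\to1$ along the whole DH coexistence curve, from the critical point down to temperatures of order $1/(\alpha\ln\alpha)$.

In both limits, Result 1 excludes the predicted transition. For large $\alpha$ it is also excluded in the density-temperature plane. A product trial state and Eq. (3) give
$$\ln\big(1+2ze^{-\Gamma P(0)}\big)\le p\le\ln(1+t).$$
For $\Gamma\le C/\alpha$, convexity then keeps the true density at $t=1/2$ bounded away from zero. The DH critical density, by Eq. (13), is $O(1/\alpha)$.

## III. Theory for Weakly Coupled Chains

For large $\alpha$ the lattice consists of weakly coupled chains along the third axis. We now hold fixed
$$\gamma=\frac{4\pi}{\alpha^2T^*},\qquad w=ze^{-\gamma/8}\in[\tfrac12,2].\tag{14}$$

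### A. A single chain

A bond of the chain carrying electric flux $E$ has energy $\gamma E^2/2$. Write $E=n+\theta$ with $n$ an integer, and define
$$S_h(\theta,\theta')_{nn'}=e^{-\gamma(n+\theta)^2/4}\,z^{|n'-n|}e^{h(n'-n)}\,e^{-\gamma(n'+\theta')^2/4}\tag{15}$$
for $|n'-n|\le1$. All other entries are zero.

The matrix $S_0(\theta,\theta)$ is the transfer matrix of Ref. [10]. It is compact, symmetric and irreducible, with a positive diagonal. Its largest eigenvalue $e^{f(\theta)}$ is therefore simple and exceeds all others in modulus. The function $f$ is smooth and even, with period 1. For $i=0,1$ let
$$f_i=f(i/2),\qquad\rho_i=\partial f_i/\partial\ln w,\qquad\kappa_i=-f''(i/2).$$

We evaluate these quantities for large $\gamma$. The diagonal entries of $S_0(\theta,\theta)$ are $e^{-\gamma(n+\theta)^2/2}$, and the off-diagonal entries are $we^{-\gamma(n+1/2+\theta)^2/2}$. Put $\theta=i/2+u$ and factor out $e^{-\gamma u^2/2}$. For $i=0$ the leading part is a single diagonal entry 1. For $i=1$ it is a $2\times2$ block with off-diagonal entries $w$.

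The remainder has norm $O(e^{-\gamma/16})$ for complex $|u|\le1/8$, and $O(e^{-\gamma/8})$ for $|u|\le1/\gamma$. In the smaller disc, perturbation theory gives
$$\begin{aligned}e^{f(u)}&=e^{-\gamma u^2/2}\big[1+O(e^{-\gamma/4})\big],\\ e^{f(1/2+u)}&=e^{-\gamma u^2/2}\big[w+e^{-\gamma/8}\cosh(\gamma u/2)+O(e^{-\gamma/4})\big].\end{aligned}\tag{16}$$
These estimates hold for $w$ in a fixed complex neighborhood of $[\frac12,2]$. Cauchy's formula then gives
$$\begin{gathered}\rho_0=O(e^{-\gamma/4}),\qquad\rho_1=1-e^{-\gamma/8}/w+O(e^{-\gamma/4}),\\ \kappa_0-\kappa_1=\frac{\gamma^2}{4w}e^{-\gamma/8}+O(\gamma^2e^{-\gamma/4})>0 .\end{gathered}\tag{17}$$
The pressures $f_0$ and $f_1$ cross at a single point,
$$w_*=1-e^{-\gamma/8}+O(e^{-\gamma/4}).\tag{18}$$

For real $|u|\le1/16$, the estimate in the larger disc gives $f''\le-2$. For $1/16\le|u|\le1/4$, every matrix entry is at most $2e^{-\gamma/512}$. It follows that
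$$f(i/2+u)\le f_i-u^2\qquad\text{for }|u|\le1/4 .\tag{19}$$

We choose $\gamma_0$ so that all these statements hold for $\gamma\ge\gamma_0$, with $\rho_0<0.1$, $\rho_1>0.9$ and $|w_*-1|<0.1$. From now on such a $\gamma$ is fixed. Constants may depend on $\gamma$, but not on $\alpha$ or $w$. We take $\alpha$ large and set $\delta=\alpha^{-1/4}$.

### B. Coupled chains

As in local formulations of electrostatics [17], attach a real flux $E_e$ to every bond. Replace the Coulomb factor in Eq. (1) by
$$\exp\Big[-\sum_e\frac{E_e^2}{2K_e}-\sum_x\frac{(\operatorname{div}E-\sigma)_x^2}{2m^2}\Big].\tag{20}$$
Gaussian integration over all fluxes restores Eq. (1), up to a constant. Integration over the transverse fluxes alone gives the weight
$$\mathcal N^{-1}\exp\Big[-\frac\gamma2|E|^2-\frac12\big(\nabla E-\sigma,\Sigma^{-1}(\nabla E-\sigma)\big)\Big].\tag{21}$$
Here $E$ is the flux along the chains, $\nabla$ is the difference along a chain, and
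$$\Sigma=\frac{L_1+L_2}{\gamma\alpha^2}+m^2,\qquad Q=L_3\Sigma^{-1},\qquad\mathcal N=(2\pi)^{V/2}\det(\gamma+Q)^{-1/2}.$$
The operator $L_j$ has Fourier symbol $\omega_j$. We assume $m^2\le1/\gamma\alpha^2$, so that $\Sigma\le9/\gamma\alpha^2$.

In each chain write $E_j=n_j+\theta_j$ for $j=0,\dots,N$. We take $n_0$ to be the integer for which $\theta_0\in[-\frac14,\frac34)$, and set $n_j-n_{j-1}=\sigma_j$. Then $\nabla E-\sigma=\nabla\theta$, and periodicity requires $\theta_N-\theta_0$ to be an integer.

At fixed $\theta$ the chains are independent. The sum over the charges of one chain, $Z_{\rm ch}(\theta)$, is the trace of $\prod_jS_{h_j}(\theta_{j-1},\theta_j)$ multiplied by a shift through that integer. With $\varepsilon_j=|\theta_j-\theta_{j-1}|$, we claim that
$$\ln Z_{\rm ch}\le C+\sum_{j=1}^N\big[f(\theta_j)+C\varepsilon_j^2+Ch_j^2\big]\tag{22}$$
for all paths and all $|h_j|\le1$. We also claim that
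$$\ln Z_{\rm ch}\ge-C+\sum_{j=1}^N\big[f(\theta_j)-C\varepsilon_j^2\big]\tag{23}$$
if $h=0$ and the path stays within $\delta$ of $i/2$. The absence of terms linear in $\varepsilon_j$ is essential, since they would be as large as the attraction found in Sec. III C.

To prove (22), consider
$$\ln\|S_h(\theta,\theta')\|-\tfrac12[f(\theta)+f(\theta')].$$
This function is smooth, because the top eigenvalue of $SS^T$ is simple, and it is periodic under a common shift of $\theta$ and $\theta'$. It vanishes at $h=0$, $\theta=\theta'$. Since $S_h(\theta,\theta')^T=S_{-h}(\theta',\theta)$, it is even in the pair $(h,\theta-\theta')$ at fixed $\theta+\theta'$. It is also bounded above. Hence it is at most $C[(\theta-\theta')^2+h^2]$. We estimate one factor in the trace by its trace norm, which is bounded, and the others by their operator norms. This gives (22).

To prove (23), let $v_j$ be the positive unit eigenvector of $S_0(\theta_j,\theta_j)$. Divide $S_0(\theta_j,\theta_{j-1})$ by $e^{[f(\theta_j)+f(\theta_{j-1})]/2}$, and decompose it with respect to $v_{j-1}$, $v_j$ and their orthogonal complements. The leading entry is $1+O(\varepsilon_j^2)$, by the same symmetry. The off-diagonal blocks are $O(\varepsilon_j)$, and the last block has norm bounded by a constant less than 1.

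Apply these matrices successively to the basis vector $n=0$. Write the result after $j$ steps as $\lambda_j(v_j+\xi_j)$, with $\xi_j\perp v_j$. Initially $\lambda_0\ge c$ and $|\xi_0|\le C$. For small $\delta$, induction keeps $|\xi_j|$ bounded and gives
$$\lambda_j\ge\lambda_{j-1}\big(1-C\varepsilon_j^2-C\varepsilon_j|\xi_{j-1}|\big),\qquad|\xi_j|\le(1-c)|\xi_{j-1}|+C\varepsilon_j .$$
The second inequality implies $\sum|\xi_j|^2\le C+C\sum\varepsilon_j^2$ and $|\xi_N|\le C\delta$. The first then implies $\ln\lambda_N\ge-C-C\sum\varepsilon_j^2$. The $n=0$ component of the final vector is at least $c\lambda_N$. It is one of the nonnegative terms of the trace, so (23) follows.

Now insert (22) into (21). The terms $C\varepsilon_j^2$ are absorbed by replacing $\Sigma$ with $\tilde\Sigma=(1+C\alpha^{-2})\Sigma$. The Gaussian factor becomes the law of a random walk $\theta_j\in\mathbb R^{N^2}$ with step covariance $\tilde\Sigma$. Its normalization contributes
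$$e^{CV/\alpha^2}\det(L_3+\gamma\Sigma)^{1/2}\le e^{CV/\alpha},$$
since $\int_k\ln(\omega_3+x)\le\sqrt x$ for $x>0$. The density of the last step, summed over the integers $\theta_N-\theta_0$, is at most $(C/m)^{N^2}$ and is negligible for large $N$.

Thus the partition function restricted to an event $\mathcal A$ determined by $\theta_0,\dots,\theta_{N-1}$ obeys
$$Z(\mathcal A)\le e^{CV/\alpha+C\sum h_x^2}\,\Big\langle\mathbf 1_{\mathcal A}\,e^{\sum_xf(\theta_x)}\Big\rangle_{\rm walk},\tag{24}$$
where $\theta_0$ is uniformly distributed.

### C. Attraction between like chains

Assign a type $i=0$ or $1$ to each chain. Let $Z[i]$ be the partition function in which every path stays within $\delta$ of its value $i/2$. For a function $\kappa\ge1$ on the sites, define
$$\Phi(\kappa)=\frac1{2V}\ln\det(Q+\kappa).$$
Since $Q\ge c\alpha^2L_3$, the diagonal entries of $(Q+\kappa)^{-1}$ are at most $C/\alpha$. Hence
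$$|\Phi(\kappa)-\Phi(\kappa')|\le(C/\alpha)\max|\kappa-\kappa'| .\tag{25}$$

By Eqs. (22) and (23), the integrand of $Z[i]$ lies between two Gaussians in the deviations $u=\theta-i/2$, up to factors $e^{O(N^2)}$. Their quadratic forms are $(1\pm C\alpha^{-2})Q+\kappa_{i(x)}\pm C\delta$.

For an upper bound we drop the constraint $|u_x|\le\delta$. For a lower bound we use Šidák's inequality [18]. It states that, for a centered Gaussian vector, the probability that all $|u_x|\le\delta$ is at least the product of the separate probabilities. That product is at least $(1-2e^{-c\alpha\delta^2})^V$. Together with Eq. (25), this gives
$$\frac{\ln Z[i]}V=\frac1V\sum_xf_{i(x)}+\Phi(\gamma)-\Phi(\kappa_{i(\cdot)})+O(\alpha^{-5/4}).\tag{26}$$
In particular, the two uniform assignments and Eq. (24) show that
$$V^{-1}\ln Z=\max(f_0,f_1)+O(1/\alpha).\tag{27}$$

Next consider stripes, in which the types follow the pattern $0,1,1,0,0,1,1,0,\dots$ along the first axis. Write $\kappa_{i(x)}=\bar\kappa+d\tau_x$, where $\bar\kappa=(\kappa_0+\kappa_1)/2$, $d=(\kappa_0-\kappa_1)/2$ and $\tau_x=\pm1$. Put $G=(Q+\bar\kappa)^{-1}$.

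Since $\|dG\|<1$, we may expand $\ln\det(1+d\tau G)$. The odd orders vanish for the stripes, because a translation reverses $\tau$. They also cancel between the two uniform assignments. Therefore
$$2V\Big[\Phi(\kappa_{\rm stripe})-\frac{\Phi(\kappa_0)+\Phi(\kappa_1)}2\Big]=\sum_{n=2,4,\dots}\frac{d^n}n\big[\operatorname{tr}G^n-\operatorname{tr}(\tau G)^n\big].\tag{28}$$
Every term is nonnegative, by Hölder's inequality for traces. The first term is $\frac12d^2\sum_{x,y}(1-\tau_x\tau_y)G_{xy}^2$.

Each chain has a neighbor of the opposite type. By Parseval's identity, the sum of $G_{xy}^2$ over the sites $y$ of that neighbor tends, as $N\to\infty$, to
$$\int\frac{dk_3}{2\pi}\Big[\int\frac{dk_1dk_2}{(2\pi)^2}\,\hat G\cos k_1\Big]^2,\qquad\hat G=\frac{\nu}{\gamma\alpha^2\omega_3+\bar\kappa\nu},$$
where $\nu=\omega_1+\omega_2+\gamma\alpha^2m^2\le9$. When $1\le\alpha^2\omega_3\le2$, we have $\partial\hat G/\partial\nu\ge c$. Pairing $k_1$ with $\pi-k_1$ then shows that the inner integral is at most $-c$. These values of $k_3$ have measure at least $c/\alpha$, and $d\ge c$ by Eq. (17). Thus the bracket on the left of Eq. (28) is at least $c/\alpha$.

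Finally, $Z$ exceeds the geometric mean of the two uniform partition functions. Equation (26) now gives
$$Z[\text{stripes}]/Z\le e^{-cV/\alpha}.\tag{29}$$

### D. Phase coexistence

Let $2/3\le w\le3/2$. Cut the chains into blocks of $R=\lceil\alpha^{5/4}\rceil$ sites, and take $N$ divisible by $4R$. A block has *type $i$* if its $R+1$ values of $\theta$ all lie within $\delta$ of one point of $\mathbb Z+i/2$. This property depends only on the charges and fluxes of the block. Consecutive blocks of a chain share a flux, so they cannot have opposite types.

We distinguish three classes of defects:

- (a) a block with no type;
- (b) a block of type $i$ whose density differs from $\rho_i$ by more than $\delta$;
- (c) two blocks side by side with opposite types.

Class (b) has four kinds, according to $i$ and the sign of the difference. Class (c) has eight kinds, according to the stripe pattern that the pair generates under repeated reflections.

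The measure defined by (20) is reflection positive in planes through bond midpoints, as is the charge measure itself [5]. Indeed, reflection combined with $(\sigma,E)\to-(\sigma,E)$ fixes the fluxes on the cut bonds. Given these fluxes, the two halves of the box are independent, and this map interchanges their distributions. All our defect events are invariant under the change of sign.

We may therefore use the chessboard estimate [19]. It states that $n$ specified cells carry defects of one kind with probability at most $\zeta^n$, where
$$\zeta=\big[\text{probability of that defect in every cell}\big]^{1/(\text{number of cells})}.$$
The cells are single blocks for (a) and (b), and pairs of blocks for (c).

For (a), suppose first that $|\theta_j-\theta_{j'}|\le\delta/2$ whenever $|j-j'|\le\alpha$ within the block. Since the block has no type, some $\theta_j$ is farther than $\delta$ from $\frac12\mathbb Z$. Then at least $\lfloor\alpha\rfloor$ of its sites are farther than $\delta/2$. By Eq. (19), this costs a factor $e^{-c\alpha\delta^2}$ in Eq. (24), relative to the maximum of $f$.

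The supposition fails with probability at most $CR^2e^{-c\alpha\delta^2}$ for the walk. These failures are independent for blocks in a checkerboard of chains, since $\Sigma$ couples only neighboring chains. Omitting the last block of each such chain leaves at least a third of all blocks. Equations (24) and (27) give
$$\zeta_a\le e^{CR/\alpha}\big(CR^2e^{-c\sqrt\alpha}\big)^{1/3}.$$

For (b), we use the exponential Chebyshev inequality and apply Eq. (24) at fugacity $we^\eta$, with $\eta=\pm c\delta$. On the event considered, $f(\theta_x)\le f_i$ at that fugacity. Since $f_i(we^\eta)\le f_i(w)+\eta\rho_i+C\eta^2$, we obtain
$$\zeta_b\le e^{-cR\delta^2+CR/\alpha}.$$

For (c), Eq. (29) gives $\zeta_c\le e^{-cR/\alpha}$. With our choices of $R$ and $\delta$, all three quantities are at most $\zeta_*=e^{-c\alpha^{1/4}}$.

A Peierls argument, of the kind used for first-order transitions in Refs. [20,21], completes the derivation. Regard the blocks as the vertices of a rectangular box, ignoring the periodic links. Two blocks of opposite types are separated by a minimal cut in which every link touches a defect (a) or is a defect (c).

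A minimal cut is connected when links on a common plaquette are considered adjacent [22]. A cut of $n$ links must therefore pass within distance $Cn$ of one of the two blocks, unless $n\ge cN/R$. In either case there are at most $C^n$ such cuts for large $N$. A given cut involves at least $n/6$ defects, and hence at least $n/54$ of one kind. These can be chosen in at most $C^n$ ways. Two given blocks thus have opposite types with probability at most
$$\sum_{n\ge1}\big(C\zeta_*^{1/54}\big)^n\le e^{-c\alpha^{1/4}},\tag{30}$$
whatever their separation.

Let $X_i$ be the fraction of blocks of type $i$. Both $\langle X_0X_1\rangle$ and the mean fraction of defective blocks are at most $e^{-c\alpha^{1/4}}$. With probability at least $1/2$, all but a fraction $\delta$ of the blocks are therefore free of defects and of the same type.

Wherever $p_m$ is differentiable, the density converges in probability. Its limit must then satisfy
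$$|\rho-\rho_0(w)|\le2\delta\qquad\text{or}\qquad|\rho-\rho_1(w)|\le2\delta .\tag{31}$$
This alternative is uniform in $m$, so it also holds for the one-sided derivatives of $p$ inside the interval.

By Eq. (27) and convexity, $\rho<1/2$ for $w<w_*-C/\alpha$, and $\rho>1/2$ for $w>w_*+C/\alpha$. Since $\rho$ is monotonic, it jumps between the two ranges in (31).

It remains to bound the sublattice order. Equations (24) and (27) give $p(h)-p(0)\le C/\alpha+Ch^2$. By convexity,
$$M\le C/(\alpha h)+Ch,\tag{32}$$
and we take $h=\alpha^{-1/2}$. We have proved the following.

**Result 2.** *There is a number $\gamma_0$ such that, for each $\gamma\ge\gamma_0$, there are constants $\alpha_0$ and $C$ with the following properties. Let $\alpha\ge\alpha_0$ and $T^*=4\pi/\gamma\alpha^2$.*

*(i) The density is discontinuous at a fugacity $z=w_te^{\gamma/8}$ with $|w_t-w_*|\le C/\alpha$.*

*(ii) The coexisting densities differ by at most $C\alpha^{-1/4}$ from $\rho_0(w_*)=O(e^{-\gamma/4})$ and $\rho_1(w_*)=1-e^{-\gamma/8}+O(e^{-\gamma/4})$.*

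*(iii) Throughout $2/3\le w\le3/2$, and so on both sides of the transition, $M\le C\alpha^{-1/2}$.*

Since Eq. (24) allows arbitrary fields $h_x$, the bound in (iii) applies equally to a charge-density wave of any period.

## IV. Discussion

The two results separate the qualitative suggestion of Ref. [8] from its DH derivation. Strong anisotropy does produce condensation without appreciable crystalline order, with no added short-range attraction. However, DH theory places the transition for large $\alpha$ at temperatures and densities of order $1/\alpha$, where the true density is continuous. The transition established here occurs at temperatures of order $1/\alpha^2$, and its dense phase nearly fills the lattice. There is no conflict with the simulations of Ref. [9], which did not include $\alpha>1$.

The dense phase consists of chains of alternating charges with flux close to $\pm1/2$. As in one dimension [10], each vacancy interchanges the two sublattices, so that high density does not imply sublattice order.

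In three dimensions the fractional flux can leak between chains, and a chain can change its type at a finite cost. The transition nevertheless stays sharp because the two types have different polarizabilities, as expressed by $\kappa_0\ne\kappa_1$. Equation (28) is the resulting thermal van der Waals energy. It is only of order $1/\alpha$ per site, but it accumulates over blocks much longer than $\alpha$. Biskup and Kotecký [21] used a related comparison of Gaussian determinants for gradient fields.

The threshold in Result 1 is sharp to leading order in this regime. There $\Gamma\to\gamma/4$, and condensation occurs at $\ln z\approx\Gamma/2$. Equation (5) excludes it for $\ln z<\Gamma/2-\ln(2\Gamma-2)$.

Several questions remain open. We expect $M$ to vanish exactly in both coexisting phases at large finite $\alpha$, but we have proved only the bound (32). The dense phase is a liquid in this restricted sense. We have not evaluated $\gamma_0$ or $\alpha_0$, or located critical and triple points. Result 1 establishes continuity rather than analyticity, and the comparison in Sec. II D does not address the moderate anisotropies near $\alpha=0.385$ and $2.113$.

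## V. Conclusions

We have obtained exact results for the phase diagram of electrolytes on simple tetragonal lattices. At every temperature and anisotropy, neither a density jump nor sublattice order occurs in the region (5). This rules out the DH gas-liquid critical points of strongly layered and strongly chain-like lattices. Chain-like lattices instead undergo a first-order condensation at lower temperatures. As the anisotropy grows, the coexisting densities approach explicit single-chain values, while the sublattice order of both phases tends to zero.

## Appendix: The Neutral Periodic System

Let $p^{(N)}$ be the pressure of the neutral system with $m=0$. We show that $p^{(N)}\to p$ along $N=2^k$.

The electrostatic energy is the minimum over $E$ of the quadratic form in Eq. (20). For $m=0$, the last term is replaced by the constraint $\operatorname{div}E=\sigma$. The constraint raises the minimum, so $\limsup p^{(N)}\le p$.

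For the converse, divide the box into cubes of side $\ell=2^j$. Allow the two halves of each boundary bond to carry independent fluxes, each with half the bond energy. This lowers the minimum and decouples the cubes. Letting $m\to0$ gives $p\le\ell^{-3}\ln Z_\ell$, where $Z_\ell$ is the partition function of one grounded cube.

A unit charge in a grounded cube sends at most unit flux through any bond, so the optimal fluxes are at most $\ell^3$. Sort the configurations by their total charge and by their boundary fluxes, to accuracy $\ell^{-8}$. One class carries at least a fraction $e^{-C\ell^2\ln\ell}$ of $Z_\ell$.

The boundary fluxes of its members can be made identical by adding divergence-free flows of size at most $6\ell^{-6}$. This changes the energy of a cube by at most $C$. Fill the periodic box with independently chosen members of the class, reflected and charge conjugated from each cube to the next. The fluxes match, and the staggered field is preserved. Hence
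$$\liminf p^{(N)}\ge\ell^{-3}\ln Z_\ell-C\ell^{-1}\ln\ell\ge p-C\ell^{-1}\ln\ell ,$$
and the limit $\ell\to\infty$ completes the proof.
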